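\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Sq}{\mathscr{S}}
\newcommand{\bfp}{\operatorname{bf}^{+}_{\Lambda}}
\newcommand{\bfm}{\operatorname{bf}^{-}_{\Lambda}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

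\begin{document}

\title{A multiplication theorem for arm- and leg-lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a multiplication theorem for weights that depend on both the arm- and
the leg-length of a square. It contains the multiplication theorems of Han--Ji
and Walsh--Warnaar, and it proves the $q,t$- and elliptic Nekrasov--Okounkov
conjectures of Walsh and Warnaar for every modulus. As limiting cases we obtain
a $q,t$-Nekrasov--Okounkov formula for every finite-index sublattice of $\Z^2$,
and a product formula for the Betti numbers of the equivariant Hilbert schemes
of every finite abelian subgroup of $\mathrm{GL}_2(\C)$. The latter includes a
conjecture of Gusein-Zade, Luengo and Melle-Hern\'andez.
\end{abstract}

\maketitle

\section{Introduction}

The Nekrasov--Okounkov formula \cite{NO06,Westbury06}
\[
\sum_{\la\in\PP} T^{\abs{\la}}\prod_{s\in\la}\Big(1-\frac{z}{h(s)^2}\Big)
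=\prod_{k\geq 1}(1-T^k)^{z-1}
\]
has been generalised in two directions. In the first, the hook-length $h(s)$
is split into an arm-length $a(s)$ and a leg-length $l(s)$. This leads to a
$q,t$-analogue \cite{CRV18,RW18} and to an elliptic analogue
\cite{LLZ06,RW18,Waelder08}. In the second, due to Han \cite{Han10}, one keeps
only the squares in
\[
\Sq_r(\la):=\{s\in\la: h(s)\equiv 0 \bmod r\}.
\]
Our aim is to combine the two.

By a \emph{weight} we mean a function $W$ from pairs of nonnegative integers
to a commutative ring. For an $r$-core $\omega$, let $\PP_{\omega}$ be the set
of partitions with $r$-core $\omega$, write
$w(\la):=(\abs{\la}-\abs{\omega})/r$ for $\la\in\PP_{\omega}$, and put
\[
Z_{r,\omega}(W;T):=\sum_{\la\in\PP_{\omega}}T^{w(\la)}
\prod_{s\in\Sq_r(\la)}W\big(a(s),l(s)\big).
\]
For $r=1$ we simply write $Z(W;T)$. Throughout, $h$ stands for $a+l+1$.
Three weights are of particular interest:
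\begin{subequations}\label{Eq_weights}
\begin{align}
W(a,l)&=\rho(h), \label{Eq_HJ}\\
W(a,l)&=\begin{cases}\rho(h)&\text{if $l=0$},\\ 1&\text{if $l>0$},\end{cases}
\label{Eq_WW}\\
W(a,l)&=\frac{\theta(uq^{a+1}t^l;p)\,\theta(u^{-1}q^at^{l+1};p)}
{\theta(q^{a+1}t^l;p)\,\theta(q^at^{l+1};p)}. \label{Eq_ell}
\end{align}
\end{subequations}
Here $\rho$ is an arbitrary function and
$\theta(x;p):=\prod_{j\geq 0}(1-xp^j)(1-p^{j+1}/x)$.

The multiplication theorem of Han and Ji \cite[Theorem 1.5]{HJ11} evaluates
$Z_{r,\omega}$ for \eqref{Eq_HJ} in terms of a sum with $r=1$. The main
theorem of Walsh and Warnaar \cite[Theorem 6.1]{WW20} does the same for
\eqref{Eq_WW}. For \eqref{Eq_ell} we denote $Z_{r,\omega}$ by
$f_{\omega;r}(u;q,t,T;p)$, dropping the subscripts if $r=1$. Walsh and Warnaar
conjectured a product formula for this series at $p=0$
\cite[Conjecture 8.1]{WW20}. For general $p$ they conjectured that it does not
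depend on $\omega$ \cite[Conjecture 8.2]{WW20}, and asked for its product
expansion \cite[Problem 8.4]{WW20}. Albion Ferlinc and Wen \cite{AW25} proved
the first conjecture for $r\geq 3$ using wreath Macdonald polynomials. To our
knowledge the case $r=2$ and the two elliptic questions have remained open.

We show that a single theorem governs all three weights. For an $N\times N$
matrix $A$, whose diagonal plays no role, let
\[
\Sigma_n(A):=\sum_{\substack{I\subset\{1,\dots,N\}\\ \abs{I}=n}}\;
\prod_{j\in I,\;k\notin I}A_{jk}.
\]
Given integers $x_1<\dots<x_N$ and $y_1<\dots<y_N$ such that the sums
$x_j+y_j$ are all congruent modulo $r$, define
\begin{equation}\label{Eq_A}
A_{jk}:=W(x_k-x_j-1,\,y_k-y_j),\qquad
A_{kj}:=W(x_k-x_j,\,y_k-y_j-1)\qquad (j<k).
\end{equation}
We call $W$ \emph{$r$-balanced} if $\Sigma_n(A)=\Sigma_{N-n}(A)$ for all such
matrices and all $0\leq n\leq N$.

\begin{theorem}[Multiplication theorem]\label{Thm_main}
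Let $r$ be a positive integer, $\omega$ an $r$-core and $W$ an $r$-balanced
weight. Then
\begin{equation}\label{Eq_main}
Z_{r,\omega}(W;T)=\prod_{i=1}^r Z(W_i;T),\quad\text{where}\quad
W_i(a,l):=W\big(a+(i-1)h,\,l+(r-i)h\big).
\end{equation}
Each of the weights \eqref{Eq_weights} is $r$-balanced for all $r$.
\end{theorem}

For \eqref{Eq_HJ} every $W_i$ equals $\rho(rh)$, which gives the Han--Ji
theorem. For \eqref{Eq_WW} we have $W_1=\dots=W_{r-1}=1$, which gives the
Walsh--Warnaar theorem. To state the outcome for \eqref{Eq_ell}, set
$q_i:=q^it^{r-i}$ for $0\leq i\leq r$, and define the integers $c_r$ by
\begin{equation}\label{Eq_Phi}
\Phi_r(u,q,t;p):=\sum_{i=1}^r
\frac{\theta(uq_i;p)\,\theta(u^{-1}q_{i-1};p)}{\theta(q_i;p)\,\theta(q_{i-1};p)}
=\sum_{j\geq 0}\,\sum_{\ell,n_1,n_2\in\Z}c_r(j,\ell,n_1,n_2)\,
p^ju^{\ell}q^{n_1}t^{n_2}.
\end{equation}

\begin{theorem}[Modular elliptic Nekrasov--Okounkov formula]\label{Thm_elliptic}
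For every positive integer $r$ and every $r$-core $\omega$,
\begin{align}
f_{\omega;r}(u;q,t,T;p)&=\prod_{i=1}^r f(u;q_i,q_{i-1},T;p)
\label{Eq_factor}\\
&=\prod_{j\geq 0}\,\prod_{k\geq 1}\,\prod_{\ell,n_1,n_2\in\Z}
\big(1-p^jT^ku^{\ell}q^{n_1}t^{n_2}\big)^{-c_r(jk,\ell,n_1,n_2)}.
\label{Eq_product}
\end{align}
\end{theorem}

This settles both conjectures and the problem mentioned above. Limiting cases
of Theorem~\ref{Thm_elliptic} also allow us to replace the congruence
$h\equiv 0\bmod r$ by an arbitrary system of homogeneous linear congruences,
see Theorems~\ref{Thm_lattice} and~\ref{Thm_bottom}. We single out one
consequence.

Let $G\subset\mathrm{GL}_2(\C)$ be a finite abelian group. If $g\in G$ has
eigenvalues $\mathrm{e}^{2\pi\mathrm{i}\gamma_1}$ and
$\mathrm{e}^{2\pi\mathrm{i}\gamma_2}$ with $0\leq\gamma_1,\gamma_2<1$, put
$\age(g):=\gamma_1+\gamma_2$. With $\{\cdot\}$ the fractional part and
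$(x;y)_{\infty}:=\prod_{j\geq 0}(1-xy^j)$, define
\[
D_G(z,T):=\prod_{g\in G}
\frac{1}{\big(z^{\floor{\age(g)}}T^{\abs{G}(1-\{\age(g)\})};zT^{\abs{G}}\big)_{\infty}}.
\]
Let $X_n^G$ be the variety of $G$-invariant subschemes of $\C^2$ of length $n$
supported at the origin, and let $P(X;z):=\sum_i\dim H_i(X;\mathbb{Q})z^{i/2}$.

\begin{theorem}\label{Thm_Betti}
Let $G\subset\mathrm{GL}_2(\C)$ be finite and abelian, and let
$r:=\abs{G\cap\mathrm{SL}_2(\C)}$. Then
\[
\sum_{n\geq 0}P\big(X_n^G;z\big)T^n
=\frac{(T^r;T^r)_{\infty}^r}{(T;T)_{\infty}}\,D_G(z,T).
\]
The same formula holds for the classes of the $X_n^G$ in the Grothendieck ring
of varieties, with $z$ the class of the affine line.
\end{theorem}

For $G\subset\mathrm{SL}_2(\C)$ this is due to Gusein-Zade, Luengo and
Melle-Hern\'andez \cite{GLM10}. For the scalar matrices of order dividing $3$
the ages are $0,2/3,4/3$, and the right-hand side becomes
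\[
\prod_{i\geq 1}\frac{1}{(1-z^{i-1}T^{3i-2})(1-z^iT^{3i-1})(1-z^{i-1}T^{3i})}.
\]
This is the formula conjectured in \cite[Section 4]{GLM10}, whose highest
Betti numbers were computed by Castro and Ross \cite{CR19}. As we recall it, a
formula in terms of ages for general cyclic $G$ was conjectured by
Paul Johnson in lectures, although we have not located a published statement.
For periodicity results on these Betti numbers see \cite{BZ15}.

Several of our tools are borrowed. Swapping runners of the abacus goes back to
Scopes \cite{Scopes91}, and cores with widely separated runners are those of
the Rouquier blocks \cite{CK02}. The two were recently combined by Hemmer and
Turek \cite{HT26} to count partitions with divisibility conditions on their
arm-lengths. What we add is that the effect of a swap on an arbitrary weight is
measured by $\Sigma_n(A)$, and that for \eqref{Eq_ell} the resulting identity
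is one of Ruijsenaars \cite{Ruijsenaars87}. Geometrically, \eqref{Eq_factor}
is what one expects from the invariance of equivariant elliptic genera under
crepant birational maps, cf.\ \cite{Waelder08}, but our proof of it is
elementary. Equation \eqref{Eq_product} and the applications rely on Waelder's
theorem, which is the case $r=1$ of \eqref{Eq_product}.

\medskip

Sections~\ref{Sec_series} and~\ref{Sec_partitions} fix our conventions for
series and partitions. Theorem~\ref{Thm_main} is proved in
Section~\ref{Sec_mult} and Theorem~\ref{Thm_elliptic} in
Section~\ref{Sec_elliptic}. Section~\ref{Sec_app} treats the limiting cases,
ending with the proof of Theorem~\ref{Thm_Betti}. Two questions that we leave
open are stated in Section~\ref{Sec_open}.

\section{Formal power series}\label{Sec_series}

All identities are understood coefficientwise in $T$. In the elliptic case each
coefficient is a meromorphic function of $u,q,t\in\C^{\ast}$ and $\abs{p}<1$.
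In formulas such as \eqref{Eq_Phi} and \eqref{Eq_product} we first expand in
$p$, and then expand each $1/(1-q^it^j)$ with $i,j\geq 0$ as a geometric
series. For a series $g$ in $u,q,t,p,T$ that is divisible by $T$ we write
\[
\Exp(g):=\exp\bigg(\sum_{d\geq 1}\frac{g(u^d,q^d,t^d,p^d,T^d)}{d}\bigg).
\]
Thus $\Exp$ turns sums into products, and $\Exp(x)=1/(1-x)$ for a monomial
$x$. We abbreviate $\theta(x;p)$ to $\theta(x)$ and frequently use
\begin{equation}\label{Eq_theta}
\theta(px)=\theta(1/x)=-\theta(x)/x.
\end{equation}

\section{Partitions and Littlewood's decomposition}\label{Sec_partitions}

Let $\PP$ be the set of partitions. The square $s=(i,j)$ of $\la\in\PP$ has
arm-length $a(s)=\la_i-j$ and leg-length $l(s)=\la'_j-i$. When the square is
clear from the context we write $a,l,h$ for $a(s),l(s),h(s)$. The facts below
are standard, see \cite[Section 2.7]{JK81}.

Consider $0/1$-sequences $(\sigma_j)_{j\in\Z}$ with $\sigma_j=0$ for $j\ll 0$
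and $\sigma_j=1$ for $j\gg 0$. Reading $0$ as an up step and $1$ as a right
step, such a sequence traces the boundary of a partition $\nu$. It is
determined by $\nu$ and its \emph{charge}
\[
c:=\#\{j\geq 0:\sigma_j=0\}-\#\{j<0:\sigma_j=1\},
\]
because its zeros are at the positions $\nu_i-i+c$ for $i\geq 1$. In particular,
\begin{equation}\label{Eq_window}
\sigma_j=0\ \text{ for } j<c-\abs{\nu},\qquad
\sigma_j=1\ \text{ for } j\geq c+\abs{\nu}.
\end{equation}
The squares of $\nu$ correspond to the pairs $j<k$ with $\sigma_j=1$ and
$\sigma_k=0$. Such a square has hook-length $k-j$, and its arm- and leg-length
are the numbers of ones and zeros strictly between the positions $j$ and $k$.

We identify $\la\in\PP$ with its sequence of charge $0$. For $0\leq i<r$ the
$i$th \emph{runner} is the sequence $(\sigma_{i+rj})_{j\in\Z}$, and we call $j$
the \emph{level}. If this runner has partition $\nu^{(i)}$ and charge $c_i$,
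then $\sum_i c_i=0$. Moving the zeros on each runner to the left of its ones
produces the $r$-core of $\la$. Hence $r$-cores correspond bijectively to
integer vectors $(c_0,\dots,c_{r-1})$ with sum zero. Littlewood's decomposition
is the bijection $\la\mapsto(\nu^{(0)},\dots,\nu^{(r-1)})$ from $\PP_{\omega}$
to $\PP^r$. The squares in $\Sq_r(\la)$ are those whose two positions lie on
the same runner, and
\[
w(\la)=\abs{\Sq_r(\la)}=\sum_{i=0}^{r-1}\abs{\nu^{(i)}}.
\]
The generating function of $r$-cores is therefore
\begin{equation}\label{Eq_cores}
\sum_{\omega}T^{\abs{\omega}}=\frac{(T^r;T^r)_{\infty}^r}{(T;T)_{\infty}}.
\end{equation}

\section{The multiplication theorem}\label{Sec_mult}

We first show that \eqref{Eq_main} holds to any given order for a suitable
core, whatever the weight.

\begin{lemma}\label{Lem_far}
Let $W$ be any weight, and let $\omega$ be an $r$-core whose charges satisfy
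$c_{i+1}-c_i\geq 2n$ for $0\leq i\leq r-2$. Then \eqref{Eq_main} holds modulo
$T^{n+1}$.
\end{lemma}

Such cores exist: take $c_i=n(2i-r+1)$.

\begin{proof}
Let $\la\in\PP_{\omega}$ with $w(\la)\leq n$. By \eqref{Eq_window}, the two
positions of any square of $\nu^{(i)}$ have their levels in the interval
$[c_i-n,c_i+n-1]$. Again by \eqref{Eq_window}, at these levels the runners
$0,\dots,i-1$ consist of ones and the runners $i+1,\dots,r-1$ consist of zeros.
Suppose that the square has statistics $a,l,h$ in $\nu^{(i)}$. Between its two
positions in the sequence of $\la$ lie exactly $h$ entries of each of the other
runners. The corresponding square of $\la$ thus has arm-length $a+ih$ and
leg-length $l+(r-1-i)h$, so that its weight is $W_{i+1}(a,l)$. Summing over the
$\nu^{(i)}$ proves the claim.
\end{proof}

It follows that \eqref{Eq_main} holds for all $\omega$ if and only if its
left-hand side is independent of $\omega$.

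\begin{proposition}\label{Prop_swap}
If $W$ is $r$-balanced then $Z_{r,\omega}(W;T)$ is independent of $\omega$.
\end{proposition}

\begin{proof}
We may assume that $r\geq 2$. Fix $e\in\Z$ and call the pairs of positions
$(e+rj,e+rj+1)$, $j\in\Z$, \emph{blocks}. The blocks are disjoint. A block is
\emph{mixed} if it reads $01$ or $10$. Only finitely many blocks are mixed, and
changing one from $01$ to $10$ adds a square to the partition. Let $\tau$ be the
involution on $\PP$ that swaps the two entries of every block. It interchanges
two runners and preserves the order along each. Hence
$\tau(\PP_{\omega})=\PP_{\tau\omega}$ and $w(\tau\la)=w(\la)$. We claim that
\begin{equation}\label{Eq_swap}
Z_{r,\omega}(W;T)=Z_{r,\tau\omega}(W;T).
\end{equation}

Call two partitions equivalent if they differ only by swaps inside some of the
blocks. Fix an equivalence class and number its mixed blocks $1,\dots,N$ from
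left to right. The members of the class are the partitions $\la_I$ for
$I\subset\{1,\dots,N\}$, where $I$ is the set of blocks reading $10$. The size
of $\la_I$ and the charges of its runners depend only on $\abs{I}$, and hence
so do its $r$-core and $w(\la_I)$. Moreover, $\tau\la_I=\la_{I^c}$.

Let $(x_j,y_j)$ be the point of the boundary path at which the $j$th mixed
block starts, with $x$ increasing to the right and $y$ upwards. This point does
not depend on $I$. A mixed block contains a step of each kind, so the $x_j$ and
the $y_j$ are strictly increasing. The sums $x_j+y_j$ are congruent modulo $r$.
With $A$ as in \eqref{Eq_A}, we show that
\begin{equation}\label{Eq_local}
\prod_{s\in\Sq_r(\la_I)}W(a,l)=K\prod_{j\in I,\;k\notin I}A_{jk},
\end{equation}
where $K$ does not depend on $I$.

If the two positions of a square lie outside the blocks, then every block lies
entirely between them or entirely outside them. Its arm- and leg-length are
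then independent of $I$. Any other square of $\Sq_r(\la_I)$ is formed by the
two first entries, or by the two second entries, of a block $B$ and a later
block $B'$. Let $(x,y)$ be the displacement from the start of $B$ to the start
of $B'$, which is again independent of $I$. Counting the ones and zeros between
the two positions gives the following complete list.
\[
\begin{array}{cc|l}
B & B' & (a,l)\text{ of the squares formed}\\ \hline
11 & 00 & (x-1,y)\text{ and }(x-2,y+1)\\
11 & 01\text{ or }10 & (x-1,y)\\
01\text{ or }10 & 00 & (x-1,y)\\
10 & 01 & (x-1,y)\\
01 & 10 & (x,y-1)
\end{array}
\]
The first three rows contribute factors independent of $I$. The last two
contribute $A_{jk}$ for each $j\in I$ and $k\notin I$. This proves
\eqref{Eq_local}.

Now $\PP_{\omega}$ is a disjoint union of sets of the form
$\{\la_I:\abs{I}=n\}$, and $\tau$ maps such a set onto
$\{\la_I:\abs{I}=N-n\}$. By \eqref{Eq_local} these two sets contribute
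$T^wK\Sigma_n(A)$ and $T^wK\Sigma_{N-n}(A)$ to the two sides of
\eqref{Eq_swap}, with the same exponent $w$. As $W$ is balanced,
\eqref{Eq_swap} follows.

Finally, let $\omega$ be a nonempty $r$-core, and choose $e$ such that
$\sigma_e\sigma_{e+1}=10$. The runners of a core are weakly increasing, so no
block reads $01$. Therefore $\abs{\tau\omega}<\abs{\omega}$. By induction on
$\abs{\omega}$, every $Z_{r,\omega}$ equals the series for the empty core.
\end{proof}

To treat the elliptic weight we need an identity that arose in Ruijsenaars'
proof of the commutativity of his difference operators \cite{Ruijsenaars87}.
We include the short proof by residues.

\begin{lemma}[Ruijsenaars]\label{Lem_R}
Let
\[
F(x):=\frac{\theta(ux)\,\theta(\kappa x/u)}{\theta(x)\,\theta(\kappa x)}
\]
and $A_{jk}=F(z_k/z_j)$ for $1\leq j\neq k\leq N$. Then
$\Sigma_n(A)=\Sigma_{N-n}(A)$ as meromorphic functions.
\end{lemma}

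\begin{proof}
We use induction on $N$. The cases $n=0$ and $n=N$ are trivial, so let $0<n<N$,
and take all parameters generic. By \eqref{Eq_theta},
\[
F(px)=F(x)=F\big(1/(\kappa x)\big).
\]
Write $\Sigma_{N,n}(z)$ for $\Sigma_n(A)$ and put
$\Delta:=\Sigma_{N,n}-\Sigma_{N,N-n}$. This function is symmetric in
$z_1,\dots,z_N$ and invariant under $z_1\mapsto pz_1$. Up to powers of $p$, its
possible poles lie along $z_j=z_k$ and $z_j=\kappa z_k$, and they are at most
simple. Symmetry rules out a simple pole along $z_j=z_k$.

The pole of $\Sigma_{N,n}$ along $z_1=\kappa z_2$ comes from the factor
$F(z_2/z_1)$ in the terms with $1\in I$ and $2\notin I$. When $z_1=\kappa z_2$
we have $F(z_k/z_1)=F(z_2/z_k)$. The residue is therefore
\[
\operatorname*{Res}_{z_1=\kappa z_2}F(z_2/z_1)\cdot
\prod_{k=3}^N F(z_2/z_k)\cdot\Sigma_{N-2,n-1}(z_3,\dots,z_N).
\]
By induction this is unchanged if $n$ is replaced by $N-n$. Thus $\Delta$ has
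no poles, and by Liouville's theorem it is independent of every $z_j$.
Inverting all the $z_j$ interchanges $\Sigma_{N,n}$ and $\Sigma_{N,N-n}$, and
so changes the sign of $\Delta$. Hence $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Lemma~\ref{Lem_far} and Proposition~\ref{Prop_swap} give \eqref{Eq_main}. It
remains to check that the three weights are balanced.

For \eqref{Eq_HJ} the matrix $A$ is symmetric, and we may replace $I$ by its
complement.

For \eqref{Eq_WW}, the only entries of $A$ that can differ from $1$ are the
$A_{j+1,j}$. The term of $\Sigma_n(A)$ indexed by $I$ thus depends only on the
positions of the factors $01$ in the indicator word of $I$. These factors cut
the rest of the word into pieces of the form $1^i0^j$. Replacing every such
piece by $1^j0^i$ is an involution that preserves the positions of the factors
$01$ and sends $\abs{I}$ to $N-\abs{I}$.

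For \eqref{Eq_ell}, take $\kappa=t/q$ and $z_j=q^{x_j}t^{y_j}$ in
Lemma~\ref{Lem_R}. If $j<k$ and $x=z_k/z_j$, then \eqref{Eq_A} gives
$A_{jk}=F(x)$ and
\[
A_{kj}=\frac{\theta(ux/\kappa)\,\theta(x/u)}{\theta(x/\kappa)\,\theta(x)}=F(1/x),
\]
where the last step uses \eqref{Eq_theta}. Hence the lemma applies.
\end{proof}

\section{The elliptic Nekrasov--Okounkov formula}\label{Sec_elliptic}

The following result is Waelder's equivariant
Dijkgraaf--Moore--Verlinde--Verlinde formula \cite{Waelder08}, conjectured by
Li, Liu and Zhou \cite{LLZ06}. For its formulation as a sum over partitions see
\cite[Appendix]{RW18} and \cite[Section 8.1]{WW20}. Let $\Phi_{r,j}(u,q,t)$
denote the coefficient of $p^j$ in $\Phi_r$.

\begin{theorem}[Waelder]\label{Thm_Waelder}
We have
\[
f(u;q,t,T;p)=\Exp\bigg(\sum_{j\geq 0}\sum_{k\geq 1}p^jT^k\,\Phi_{1,jk}(u,q,t)\bigg).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm_elliptic}]
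If $(a',l')=(a+(i-1)h,\,l+(r-i)h)$, then
\[
q^{a'+1}t^{l'}=q_i^{a+1}q_{i-1}^{l}\quad\text{and}\quad
q^{a'}t^{l'+1}=q_i^{a}q_{i-1}^{l+1}.
\]
For the weight \eqref{Eq_ell}, $W_i$ is therefore the same weight with $(q,t)$
replaced by $(q_i,q_{i-1})$, and \eqref{Eq_factor} follows from
Theorem~\ref{Thm_main}. Since
$\Phi_r(u,q,t;p)=\sum_{i=1}^r\Phi_1(u,q_i,q_{i-1};p)$, applying
Theorem~\ref{Thm_Waelder} to each factor gives
\begin{equation}\label{Eq_Exp}
f_{\omega;r}(u;q,t,T;p)
=\Exp\bigg(\sum_{j\geq 0}\sum_{k\geq 1}p^jT^k\,\Phi_{r,jk}(u,q,t)\bigg).
\end{equation}
This is \eqref{Eq_product}.
\end{proof}

To make the case $p=0$ explicit, apply
\[
\frac{(1-ux)(1-u^{-1}y)}{(1-x)(1-y)}
=1+\frac{(1-u)x+(1-u^{-1})y}{(1-x)(1-y)}
\]
with $(x,y)=(q_i,q_{i-1})$. A monomial $q^{n_1}t^{n_2}$ with $n_1\geq 1$,
$n_2\geq 0$ and $n_1+n_2=rh$ can be written in exactly one way as
$q_i^{k}q_{i-1}^{h-k}$ with $1\leq i\leq r$ and $1\leq k\leq h$, namely through
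$n_1=(i-1)h+k$. Together with the symmetric statement this yields
\begin{equation}\label{Eq_Phi0}
\Phi_{r,0}=r+(1-u)\sum_{\substack{i\geq 1,\;j\geq 0\\ r\mid i+j}}q^it^j
+(1-u^{-1})\sum_{\substack{i\geq 0,\;j\geq 1\\ r\mid i+j}}q^it^j.
\end{equation}
Consequently, for all $r\geq 1$,
\begin{equation}\label{Eq_qt}
f_{\omega;r}(u;q,t,T;0)=\frac{1}{(T;T)_{\infty}^r}
\prod_{\substack{i,j\geq 1\\ i+j\equiv 1\bmod r}}
\frac{(uq^it^{j-1}T;T)_{\infty}(u^{-1}q^{i-1}t^jT;T)_{\infty}}
{(q^it^{j-1}T;T)_{\infty}(q^{i-1}t^jT;T)_{\infty}},
\end{equation}
which is \cite[Conjecture 8.1]{WW20}. If we replace $T$ by $ST^r$ in
\eqref{Eq_product}, multiply by $T^{\abs{\omega}}$ and sum over $\omega$ using
\eqref{Eq_cores}, we see that the integers sought in \cite[Problem 8.4]{WW20}
are $B_r=-c_r$.

\section{Applications}\label{Sec_app}

\subsection{A two-parameter family of limits}

We now let $p$ tend to $0$ while $q$ and $t$ scale as arbitrary real powers of
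$p$. Limits of this kind are familiar from the theory of elliptic stable
envelopes \cite{AO21,KS21}. Fix real numbers $\xi$ and $\eta$, and put
\[
L(i,j):=\xi i+\eta j,\qquad \xi_i:=L(i,r-i).
\]
For real $y$ define
\[
\Theta_y(u,x):=\begin{cases}
u^{-y}\,\dfrac{1-ux}{1-x}&\text{if $y\in\Z$},\\[3mm]
u^{-\floor{y}}&\text{if $y\notin\Z$}.
\end{cases}
\]
For a power series $g$ in $q$ and $t$, let $\langle g\rangle$ be the series
obtained by keeping only the monomials $q^it^j$ with $L(i,j)\in\Z$.

\begin{proposition}\label{Prop_limit}
For every $r$-core $\omega$,
\[
\sum_{\la\in\PP_{\omega}}T^{w(\la)}\prod_{s\in\Sq_r(\la)}
\Theta_{L(a+1,l)}\big(u,q^{a+1}t^l\big)\,
\Theta_{L(a,l+1)}\big(u^{-1},q^at^{l+1}\big)
=\Exp\bigg(\sum_{k\geq 1}F_kT^k\bigg),
\]
where
\[
F_k(u,q,t):=\sum_{i=1}^r
\big\langle\Theta_{k\xi_i}(u,q_i)\,\Theta_{k\xi_{i-1}}(u^{-1},q_{i-1})\big\rangle.
\]
\end{proposition}

\begin{proof}
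Averaging over roots of unity, we can write \eqref{Eq_Exp} as
\begin{equation}\label{Eq_Hecke}
f_{\omega;r}(u;q,t,T;p)=\exp\bigg(\sum_{d,k\geq 1}\frac{T^{dk}}{dk}
\sum_{\zeta^k=1}\Phi_r\big(u^d,q^d,t^d;\zeta p^{d/k}\big)\bigg).
\end{equation}
On both sides the coefficient of $T^n$ is a finite sum of finite products of
ratios of theta functions. The two coefficients have the same expansion at
$p=0$, so they agree as meromorphic functions. We may therefore fix
$0<\abs{q},\abs{t}<1$, replace $(q,t)$ by $(qp^{\xi},tp^{\eta})$, and let
$p\to 0^+$.

For $\abs{\zeta}=1$ and $0<\abs{x}<1$ we have
\begin{equation}\label{Eq_lim}
\lim_{\varepsilon\to 0^+}
\frac{\theta(ux\varepsilon^y;\zeta\varepsilon)}{\theta(x\varepsilon^y;\zeta\varepsilon)}
=\Theta_y\big(u,x\zeta^{-\floor{y}}\big).
\end{equation}
For $0\leq y<1$ this is clear from the definition of $\theta$. The general case
follows from \eqref{Eq_theta}, which shows that $\theta(ux)/\theta(x)$ is
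multiplied by $u^{-1}$ when $x$ is multiplied by the nome.

By \eqref{Eq_lim} with $\zeta=1$, the left-hand side of \eqref{Eq_Hecke} tends
to the left-hand side of the proposition. On the right we use \eqref{Eq_lim}
with $\varepsilon=p^{d/k}$, noting that $q_i^d$ has been replaced by
$q_i^d\varepsilon^{k\xi_i}$. The term indexed by $d,k,\zeta$ then tends to
\[
\sum_{i=1}^r\Theta_{k\xi_i}\big(u^d,q_i^d\zeta^{-\floor{k\xi_i}}\big)\,
\Theta_{k\xi_{i-1}}\big(u^{-d},q_{i-1}^d\zeta^{-\floor{k\xi_{i-1}}}\big).
\]
The function $\Theta_y(u,x)$ depends on $x$ only if $y\in\Z$. Hence any monomial
$(q^{n_1}t^{n_2})^d$ in the expansion of this sum satisfies
$kL(n_1,n_2)\in\Z$, and it carries the factor $\zeta^{-kL(n_1,n_2)}$. Summing
over $\zeta$ multiplies it by $k$ if $L(n_1,n_2)\in\Z$, and removes it
otherwise. The sum over $\zeta$ thus tends to $kF_k(u^d,q^d,t^d)$, as required.
\end{proof}

Setting $q=t=0$ and $u=1/z$ we obtain a purely combinatorial statement.

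\begin{theorem}\label{Thm_floor}
For all real $\xi,\eta$ and every $r$-core $\omega$,
\[
\sum_{\la\in\PP_{\omega}}T^{w(\la)}\prod_{s\in\Sq_r(\la)}
z^{\floor{(a+1)\xi+l\eta}-\floor{a\xi+(l+1)\eta}}
=\prod_{k\geq 1}\prod_{i=1}^r
\frac{1}{1-z^{\floor{k\xi_i}-\floor{k\xi_{i-1}}}T^k}.
\]
\end{theorem}

Several known results are special cases. To any fixed order in $T$, take
$\varepsilon>0$ sufficiently small. For integers $\alpha\geq 1$ and
$\beta\geq 0$ with $\alpha+\beta=r$, the choice
$(\xi,\eta)=(\varepsilon\beta,-\varepsilon\alpha)$ counts the squares of
$\Sq_r(\la)$ with $\alpha l=\beta(a+1)$. This gives the partition theorem of
Buryak, Feigin and Nakajima \cite{BFN15}. For $x\geq 0$, the choice
$(\xi,\eta)=(-\varepsilon,x\varepsilon)$ with $z\mapsto 1/z$ counts those with
$a/(l+1)\leq x<(a+1)/l$, and gives the equidistribution theorems of Loehr and
Warrington \cite{LW09} and Vidalis \cite{Vidalis22}. Finally, for an integer
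$d\geq 2$, the choice $(\xi,\eta)=(-1/d,0)$ with $z\mapsto 1/z$ counts those
with $d\mid a$. The terms in which $z$ and $T$ have equal exponents then sum to
$(1-zT)^{-\ceil{r/d}}$, which is Hemmer and Turek's enumeration \cite{HT26} of
the partitions all of whose $r$-divisible hooks have $d$-divisible arm-length.

\subsection{A Nekrasov--Okounkov formula for every lattice}

Let $\La\subset\Z^2$ be a sublattice of finite index. Let $r$ be the least
positive value of $i+j$ on $\La$, attained at $(\alpha,\beta)$, and let $m$ be
the least positive integer with $(m,-m)\in\La$. Then
\[
\La=\Z(\alpha,\beta)+\Z(m,-m),\qquad \alpha+\beta=r,
\]
and $\La$ has index $rm$. If $r\mid i+j$, then $(\alpha j-\beta i)/r$ is an
integer, and
\begin{equation}\label{Eq_member}
(i,j)\in\La\quad\Longleftrightarrow\quad\frac{\alpha j-\beta i}{rm}\in\Z.
\end{equation}
We define two subsets of $\Sq_r(\la)$ by
\[
\bfp(\la):=\{s\in\la:(a+1,l)\in\La\},\qquad
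\bfm(\la):=\{s\in\la:(a,l+1)\in\La\}.
\]
For $k\geq 1$, let $\La_k$ be the set of $(i,j)\in\La$ with $i,j\geq 0$ that
satisfy at least one of the three conditions
\[
m\mid k,\qquad (j=0\text{ and }m\mid k\beta),\qquad (i=0\text{ and }m\mid k\alpha).
\]
Finally, put
$\epsilon_{k,i}:=\floor{k(\alpha-i+1)/m}-\floor{k(\alpha-i)/m}$.

\begin{theorem}\label{Thm_lattice}
For every finite-index sublattice $\La\subset\Z^2$ and every $r$-core $\omega$,
\begin{multline*}
\sum_{\la\in\PP_{\omega}}T^{w(\la)}
\prod_{s\in\bfp(\la)}\frac{1-uq^{a+1}t^l}{1-q^{a+1}t^l}
\prod_{s\in\bfm(\la)}\frac{u-q^at^{l+1}}{1-q^at^{l+1}}\\
=\prod_{k\geq 1}\Bigg(\prod_{i=1}^r\frac{1}{1-u^{\epsilon_{k,i}}T^k}
\prod_{\substack{(i,j)\in\La_k\\ i>0}}
\frac{1-u^{\floor{k/m}+1}q^it^jT^k}{1-u^{\floor{k/m}}q^it^jT^k}
\prod_{\substack{(i,j)\in\La_k\\ j>0}}
\frac{1-u^{\ceil{k/m}-1}q^it^jT^k}{1-u^{\ceil{k/m}}q^it^jT^k}\Bigg).
\end{multline*}
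\end{theorem}

For $m=1$ this is \eqref{Eq_qt} with $T$ replaced by $uT$.

\begin{proof}
In Proposition~\ref{Prop_limit} take $L(i,j)=(\alpha j-\beta i)/(rm)$, so that
$\xi_i=(\alpha-i)/m$. For $s\in\Sq_r(\la)$, the numbers $L(a+1,l)$ and
$L(a,l+1)$ are consecutive multiples of $1/m$, the second being the larger. By
\eqref{Eq_member}, $\floor{L(a,l+1)}-\floor{L(a+1,l)}$ is $1$ if
$s\in\bfm(\la)$ and $0$ otherwise. The left-hand sides of the proposition and
the theorem therefore agree, and it suffices to show that
\begin{equation}\label{Eq_Fk}
F_k=\sum_{i=1}^r u^{\epsilon_{k,i}}
+(1-u)u^{\floor{k/m}}\sum_{\substack{(i,j)\in\La_k\\ i>0}}q^it^j
-(1-u)u^{\ceil{k/m}-1}\sum_{\substack{(i,j)\in\La_k\\ j>0}}q^it^j.
\end{equation}

If $m\mid k$, then every $k\xi_i$ is an integer and $\epsilon_{k,i}=k/m$. Hence
$F_k=u^{k/m}\langle\Phi_{r,0}\rangle$, and \eqref{Eq_Fk} follows from
\eqref{Eq_Phi0} and \eqref{Eq_member}.

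Now let $m\nmid k$. Put $Y_i:=q_i/(1-q_i)$ if $k\xi_i\in\Z$, and $Y_i:=0$
otherwise. At most one of $k\xi_i$ and $k\xi_{i-1}$ is an integer. If the first
is, then $\epsilon_{k,i}=\floor{k/m}$. If the second is, then
$\epsilon_{k,i}=\floor{k/m}+1$. In all cases,
\[
\Theta_{k\xi_i}(u,q_i)\,\Theta_{k\xi_{i-1}}(u^{-1},q_{i-1})
=u^{\epsilon_{k,i}}+(1-u)u^{\floor{k/m}}(Y_i-Y_{i-1}).
\]
The sum over $i$ telescopes, leaving $Y_r-Y_0$. Since $k\xi_r=-k\beta/m$ and
$k\xi_0=k\alpha/m$, we again arrive at \eqref{Eq_Fk}.
\end{proof}

\subsection{Bottom squares and equivariant Hilbert schemes}

With $\La$ as above, let
\[
G:=\big\{\diag(g_1,g_2): g_1^ig_2^{-j}=1\text{ for all }(i,j)\in\La\big\}.
\]
This group has order $rm$, and the character $g_1^ig_2^{-j}$ is trivial on $G$
exactly when $(i,j)\in\La$. The determinant has order $m$, so
$\abs{G\cap\mathrm{SL}_2(\C)}=r$. Up to conjugacy, every finite abelian subgroup
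of $\mathrm{GL}_2(\C)$ arises in this way. Let $b$ be the least positive integer
with $(b,0)\in\La$, and define
\[
d_{\La}(\la):=\#\{s\in\bfp(\la): l(s)>0\}.
\]
Our last identity extends the Walsh--Warnaar theorem, which is the case $m=1$
and $z=1$, to all lattices.

\begin{theorem}\label{Thm_bottom}
For a function $\rho$ on the positive integers, let
$C(x):=\sum_{n\geq 0}\rho(b)\rho(2b)\cdots\rho(nb)\,x^n$, and put
$v_i:=z^{\ceil{ib/(rm)}-1}T^{ib}$. Then, for every $r$-core $\omega$,
\[
\sum_{\la\in\PP_{\omega}}T^{\abs{\la}-\abs{\omega}}z^{d_{\La}(\la)}
\prod_{\substack{s\in\bfp(\la)\\ l(s)=0}}\rho\big(h(s)\big)
=D_G(z,T)\prod_{i\geq 1}(1-v_i)\,C(v_i).
\]
\end{theorem}

\begin{proof}
Denote the left-hand side by $R(\rho)$. We first isolate its dependence on
$\rho$ by means of the decomposition $\psi_b$ of \cite[Section 6]{WW20}. Every
$\la$ arises in a unique way from a partition $\mu$ with all
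$\mu_i-\mu_{i+1}<b$ by inserting, for each $i\geq 1$, some number $n_i$ of
groups of $b$ columns of height $i$. The squares of $\bfp(\la)$ with $l=0$ in
row $i$ then have hook-lengths $b,2b,\dots,n_ib$.

Consider the insertion of one group of height $i$. Since $r\mid b$, it does not
change the $r$-core. The old squares keep their leg-lengths, and their
arm-lengths grow by $0$ or $b$, so their membership of $\bfp$ is unaffected.
For each $0\leq l<i$ there are $b$ new squares, with leg-length $l$ and
consecutive arm-lengths. The second coordinates of the points of $\La$ are the
multiples of $rm/b$. So exactly one of these $b$ squares lies in $\bfp$ if $l$
is a multiple of $rm/b$, and none does otherwise. The insertion thus increases
$d_{\La}$ by $\ceil{ib/(rm)}-1$. It follows that
\begin{equation}\label{Eq_R}
R(\rho)=K\prod_{i\geq 1}C(v_i),
\end{equation}
with $K$ independent of $\rho$. It remains to prove that $R(1)=D_G(z,T)$.

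For the constant function $\rho=z$, the exponent of $z$ in $R(z)$ is
$\abs{\bfp(\la)}$. By \eqref{Eq_member}, this is the statistic of
Theorem~\ref{Thm_floor} for $L(i,j)=(\beta i-\alpha j)/(rm)$. Hence
\[
R(z)=\prod_{k\geq 1}\prod_{i=1}^r\frac{1}{1-z^{\delta_{k,i}}T^{rk}},
\]
where $\delta_{k,i}$ is the number of integers in the interval
$\big(k(i-1-\alpha)/m,\;k(i-\alpha)/m\big]$. By \eqref{Eq_R},
\[
R(1)=R(z)\prod_{j\geq 1}\frac{1-zv_j}{1-v_j}.
\]
Now $rk$ is a multiple of $b$, say $rk=jb$, exactly when $k\beta/m\in\Z$. In
that case $\delta_{k,r}=\ceil{k/m}$, so that $z^{\delta_{k,r}}T^{rk}=zv_j$.
Thus $R(1)$ is given by the same product as $R(z)$, with $\delta_{k,i}$ replaced
by the number $\delta'_{k,i}$ of integers in the same interval other than
$k\beta/m$. Since $\delta'_{k+m,i}=\delta'_{k,i}+1$,
\begin{equation}\label{Eq_R1}
R(1)=\prod_{k=1}^m\prod_{i=1}^r
\frac{1}{\big(z^{\delta'_{k,i}}T^{rk};zT^{rm}\big)_{\infty}}.
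\end{equation}
For fixed $1\leq k\leq m$ each $\delta'_{k,i}$ is $0$ or $1$. The number of
ones equals the number of integers in the open interval
$J_k:=(-k\alpha/m,\,k\beta/m)$.

On the other hand, let
$g=\diag(\mathrm{e}^{2\pi\mathrm{i}\gamma_1},\mathrm{e}^{2\pi\mathrm{i}\gamma_2})$
with $0\leq\gamma_1,\gamma_2<1$. Then $g\in G$ if and only if
$m(\gamma_1+\gamma_2)$ and $\alpha\gamma_1-\beta\gamma_2$ are integers. The
first condition says that $\{\age(g)\}=1-k/m$ for some $1\leq k\leq m$. Given
$k$, the second says that $r\gamma_1+k\beta/m\in\Z$. There are therefore $r$
elements of $G$ for each $k$, and they satisfy $\abs{G}(1-\{\age(g)\})=rk$. Such
an element has $\floor{\age(g)}=1$ precisely when $1-k/m<\gamma_1<1$, that is,
when the integer $r\gamma_1+k\beta/m-r$ lies in $J_k$. The others have
$\floor{\age(g)}=0$. Comparison with \eqref{Eq_R1} shows that $R(1)=D_G(z,T)$.
\end{proof}

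\begin{proof}[Proof of Theorem~\ref{Thm_Betti}]
We may assume that $G$ is the diagonal group attached to $\La$. We use the cell
decomposition of Ellingsrud and Str{\o}mme \cite{ES87}, as in
\cite[Section 4]{GLM10}. The $G$-fixed locus in the Hilbert scheme of $n$ points
of $\mathbb{P}^2$ is smooth and projective, and the diagonal torus acts on it.
The torus-fixed points supported at the origin of $\C^2$ are the monomial ideals,
indexed by the partitions $\la$ of $n$. At such a point the tangent space of the
full Hilbert scheme has character \cite[Chapter 5]{Nakajima99}
\[
\sum_{s\in\la}\big(t_1^{a+1}t_2^{-l}+t_1^{-a}t_2^{l+1}\big).
\]
Its $G$-invariant part consists of the first terms for $s\in\bfp(\la)$ and the
second terms for $s\in\bfm(\la)$.

Restrict to $(t_1,t_2)=(x,x^M)$ with $M$ large. A subscheme tends to one
supported at the origin as $x\to\infty$ if and only if it is itself supported at
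the origin. By the Bia{\l}ynicki-Birula theorem \cite{BB73}, $X_n^G$ is thus
paved by affine cells indexed by the partitions of $n$. The dimension of a cell
is the number of $G$-invariant tangent weights with a negative exponent of $x$,
and this number is $d_{\La}(\la)$. Both the Poincar\'e polynomial and the class
of $X_n^G$ are therefore equal to $\sum_{\abs{\la}=n}z^{d_{\La}(\la)}$. Now take
$\rho=1$ in Theorem~\ref{Thm_bottom}, multiply by $T^{\abs{\omega}}$, and sum
over $\omega$ using \eqref{Eq_cores}.
\end{proof}

\section{Open problems}\label{Sec_open}

We have not solved the last problem of Walsh and Warnaar
\cite[Problem 8.9]{WW20}. It asks for a statistic on the squares of $\Sq_r(\la)$
with $\alpha l=\beta(a+1)$ that can take the place of $h(s)$ in their
multiplication theorem, for arbitrary $\rho$. Such a statistic cannot in general
be a function of $a$ and $l$, and so it lies outside the scope of
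Theorem~\ref{Thm_main}. Indeed, for $\alpha=\beta=1$ and the empty core, the
only term of degree three in $\rho$ in the required coefficient of $T^3$ is
$\rho(2)\rho(4)\rho(6)$. But the partition $(2,2,1,1)$ has three squares with
$l=a+1$, and two of them have $(a,l)=(0,1)$.

We also do not know all balanced weights. Over a field, the condition for $N=3$
says that the points $(A_{12},A_{21})$, $(A_{23},A_{32})$ and $(A_{31},A_{13})$
are collinear, which suggests a connection with the group law on a plane cubic.

\begin{problem}
Classify the $r$-balanced weights with values in $\C$. Up to scalar multiples
and conjugation, is each of them of the form \eqref{Eq_HJ} or \eqref{Eq_WW}, or
a limit of weights of the form \eqref{Eq_ell}?
\end{problem}

\end{document}
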